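\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Edge Universality of Beta Ensembles by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
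\maketitle

\begin{abstract}
We give a short proof of the edge universality theorem of Bourgade, Erd\H os and Yau for beta
ensembles with a regular one-cut potential of class $\sC^4$. The proof covers every $\beta>0$ and gives
an explicit rate. We couple the ensemble to the Gaussian one so that, after a fixed change of variables,
the largest distance between corresponding particles has expectation $O(\log N/N)$.
Neither rigidity nor level repulsion is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The beta ensemble with potential $V$ is the probability measure on configurations
$\lambda_1\le\dots\le\lambda_N$ given by
\begin{equation}\label{measure}
\mu_V(\rd\bla)=\frac1Z\prod_{i<j}(\lambda_j-\lambda_i)^\beta\,
e^{-\frac{\beta N}{2}\sum_i V(\lambda_i)}\,\rd\bla .
\end{equation}
Edge universality is the statement that, for large $N$, the joint law of the extreme particles depends on
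$V$ only through a shift and a scale. For the Gaussian potential $G(x)=x^2/2$, the limit was found by Tracy
and Widom \cite{TW} when $\beta=1,2,4$, and by Ram\'irez, Rider and Vir\'ag \cite{RRV} for all
$\beta>0$. At the three classical values of $\beta$, other potentials can be treated with orthogonal
polynomials, see for instance \cite{DG}.

Bourgade, Erd\H os and Yau \cite[Theorem 2.1]{BEY} proved edge universality for all $\beta\ge1$ and all regular
one-cut potentials of class $\sC^4$. Their theorem has a polynomial rate and covers labels up to
$N^\kappa$, $\kappa<2/5$. It rests on a multiscale proof of optimal rigidity, level repulsion for
conditioned measures, a random walk representation of correlations and two Sobolev inequalities.

Other proofs are known under stronger assumptions on $V$. Krishnapur, Rider and Vir\'ag \cite{KRV} treat
uniformly convex polynomials through tridiagonal matrices. Bekerman, Figalli and Guionnet \cite{BFG} treat
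$V'\in\sC^{30}$ by constructing an approximate transport map on $\R^N$. Universality can also be
deduced from the relaxation of Dyson Brownian motion \cite{LY,AH}, or from a characterization of the limit
by its dynamics \cite{HZ} or, for rational $\beta$, by its loop equations \cite{BH}. These last approaches
take a local law or edge rigidity for the given model as an input.

In this paper we prove the theorem of \cite{BEY} in full, for all $\beta>0$, without any local estimate for
the potential $V$. The only results on log-gases that the proof quotes are the two classical large deviation
bounds stated in Section~\ref{sec:main}. The companion theorem of \cite{BEY} on generalized Wigner matrices
is not considered.

The argument is as follows. Let $T$ be the increasing map which carries the semicircle law to the
equilibrium measure of $V$. In the variables $x_i=T^{-1}(\lambda_i)$, the ensemble becomes $e^F\mu_G$, and
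each derivative $\partial_iF$ is a centered linear statistic plus a bounded term. We run the stationary
Langevin dynamics $\bx$ and $\by$ of $e^F\mu_G$ and $\mu_G$ with the same noise. At an index where
$|x_i-y_i|$ is maximal, the logarithmic interaction can only reduce this distance, and the Gaussian potential
contracts it at rate $\beta N/2$. Hence
\[
N\,\E\|\bx-\by\|_\infty\le \frac2\beta\,\E\|\nabla F(\bx)\|_\infty .
\]
To bound the right side, let $D$ be $N$ times the Wasserstein distance from the empirical measure to the
semicircle law. One integration by parts and the Weierstrass approximation theorem give
$\E\|\nabla F(\bx)\|_\infty\le\e\,\E D(\bx)+C_\e$ for every $\e>0$. Since
$D(\bx)\le D(\by)+N\|\bx-\by\|_\infty$, and $\E D(\by)\le C\log N$ for the Gaussian ensemble, these inequalities
close. They give $\E\|\bx-\by\|_\infty\le C\log N/N$, which is far below the edge scale $N^{-2/3}$.

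The closest earlier works are \cite{Shc} and \cite{BFG}. The change of variables is due to Shcherbina
\cite{Shc}, who used it for bulk universality with analytic $V$. That the two ensembles differ by $T$ and a
correction of order $\log N/N$ was shown for very smooth potentials in \cite{BFG}. Driving two Dyson Brownian
motions with one noise, so that their difference obeys a maximum principle, comes from \cite{BEYY}; it was
used at the edge in \cite{LY,AH}. Comparing convex Gibbs measures through such a coupling is an older idea, see
for instance \cite{FS}. Our use of the loop equation for polynomial statistics follows Johansson \cite{Joh},
and the Gaussian bound \eqref{locallaw} is the simplest case of a computation of Bourgade, Mody and Pain
\cite{BMP}. What appears to be new is to apply the coupling at equilibrium, to all particles at once, after the
change of variables, and to let it supply its own a priori bound.

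\medskip
{\it Convention.} Constants $C,c>0$ do not depend on $N$, and $N$ is large. We write
$f[x,y]=\int_0^1f'(tx+(1-t)y)\,\rd t$ for the difference quotient of $f$, and
$Hf(x)={\rm p.v.}\!\int f(y)(x-y)^{-1}\rd y$. The semicircle density is
$\sigma(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$.

\section{Main results}\label{sec:main}

Let $V\in\sC^4(\R)$ satisfy, for some $\alpha>0$ and all large $|x|$,
\begin{equation}\label{growth}
V(x)>(2+\alpha)\log(1+|x|).
\end{equation}
Its equilibrium measure minimizes $\int V\rd\varrho-\iint\log|x-y|\,\rd\varrho(x)\rd\varrho(y)$ among
probability measures. It has a continuous, compactly supported density $\varrho$. For a suitable constant
$\ell$, the effective potential
\[
U(x)=\tfrac12V(x)-\int\log|x-y|\,\varrho(y)\,\rd y-\ell
\]
is nonnegative and vanishes on the support. We call $V$ {\it admissible} if, in addition, the support is one
interval $[A,B]$ and $V$ is regular in the sense of Kuijlaars and McLaughlin \cite{KM}. This means that
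$\varrho(t)/\sqrt{(t-A)(B-t)}$ is bounded above and below by positive constants on $(A,B)$, and that $U>0$
outside $[A,B]$. The potential $G$ is admissible, with density $\sigma$; we denote its effective potential by
$U_G$.

Define the classical locations $\gamma_j\in[A,B]$ by $\int_A^{\gamma_j}\varrho=j/N$. Objects attached to
a second potential $\widetilde V$ carry a tilde. As in \cite{BEY}, we shift and scale so that
\begin{equation}\label{match}
A=\widetilde A=0,\qquad \varrho(t)=\sqrt t\,(1+O(t)),\qquad
\widetilde\varrho(t)=\sqrt t\,(1+O(t)),\qquad t\to0^+ .
\end{equation}

\begin{theorem}[Edge universality]\label{thm:edge}
Let $\beta>0$, and let $V,\widetilde V$ be admissible and satisfy \eqref{match}. Fix $m\ge1$ and a
compactly supported $O\in\sC^1(\R^m)$. There is a constant $C$ such that, for every
$\Lambda\subset\llbracket1,N\rrbracket$ with $|\Lambda|=m$ and largest element $k$,
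\begin{equation}\label{edge}
\Big|\big(\E^{\mu_V}-\E^{\mu_{\widetilde V}}\big)\,
O\Big(\big(N^{2/3}j^{1/3}(\lambda_j-\gamma_j)\big)_{j\in\Lambda}\Big)\Big|
\le C\Big(\frac kN\Big)^{1/3}\log N+C\,\frac{k^{5/3}}{N^{2/3}} .
\end{equation}
In particular, if $\kappa<2/5$ and $\Lambda\subset\llbracket1,N^\kappa\rrbracket$, the left side is
$O(N^{-\chi})$ for every $\chi<\frac13\min\{1-\kappa,2-5\kappa\}$. The last term in \eqref{edge} can be
dropped if $\gamma_j$ is replaced by $\widetilde\gamma_j$ under $\mu_{\widetilde V}$.
\end{theorem}

{\it Remark.} This contains \cite[Theorem 2.1]{BEY}, where it is also assumed that $\beta\ge1$ and
$\inf V''>-\infty$. That theorem uses the same notion of regularity from \cite{KM}. The condition $U>0$ is
not written out in \cite{BEY}, but it is part of the definition in \cite{KM}, and it underlies the large
deviation bound for the extreme particles used in \cite[Section 6.1]{BEY}.

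\medskip
For an interval $J$, let $\mu_V^J$ be $\mu_V$ conditioned to have all particles in $J$.
Theorem~\ref{thm:edge} follows from the next result, which concerns the whole spectrum.

\begin{theorem}[Coupling with the Gaussian ensemble]\label{thm:coupling}
Let $\beta>0$ and let $V$ be admissible. There is a $\sC^3$ function $T$ on a neighborhood of $[-2,2]$,
with $T'>0$, which carries $\sigma$ to $\varrho$ and has the following property. Fix a small
$\delta>0$, and set $I=[-2-\delta,2+\delta]$ and $J=T(I)$. Then $\bla\sim\mu_V^J$ and $\by\sim\mu_G^I$ can be
coupled so that
\[
\E\max_{1\le j\le N}|\lambda_j-T(y_j)|\le C\,\frac{\log N}{N}.
\]
\end{theorem}

We use the following two macroscopic facts. In both, $V$ need only be continuous and satisfy \eqref{growth}.
\begin{itemize}
\item[(F1)] \cite[Proposition 2.1]{BG}. If $U>0$ outside $[A,B]$ and $J$ is a neighborhood of $[A,B]$, then
the $\mu_V$-probability that some particle lies outside $J$ is at most $e^{-cN}$.
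\item[(F2)] \cite{BAG}, \cite[Theorem 2.6.1]{AGZ}. If $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, then the
$\mu_V$-probability that $\varrho_N=\frac1N\sum_i\delta_{\lambda_i}$ lies outside a given weak neighborhood of
$\varrho$ is at most $e^{-cN^2}$.
\end{itemize}
By (F1), the conditioning in Theorem~\ref{thm:coupling} changes each measure by at most $e^{-cN}$ in total
variation. Thus the Gaussian limit theorem of \cite{RRV} carries over.

\begin{corollary}[Tracy--Widom limit]\label{cor:TW}
Let $\beta>0$, and let $V$ be admissible and normalized as in \eqref{match}. For fixed $m$, the vector
$(\pi N)^{2/3}(\lambda_1,\dots,\lambda_m)$ converges in law to the $m$ lowest eigenvalues of the stochastic
Airy operator $-\partial_x^2+x+\frac2{\sqrt\beta}b'_x$ of \cite{RRV}.
\end{corollary}

\section{The transported measure}\label{sec:transport}

Theorem~\ref{thm:coupling} is invariant under increasing affine changes of the variable $\lambda$. In its
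proof we therefore take $[A,B]=[-2,2]$. We begin with two deterministic facts, which are classical for
analytic $V$. They are checked for $V\in\sC^4$ in Appendix~\ref{app}.

\begin{lemma}[Transport map]\label{lem:T}
Let $V$ be admissible, with $[A,B]=[-2,2]$.
\begin{itemize}
\item[(i)] There is a function $r\in\sC^2(\R)$, positive on $[-2,2]$, such that $\varrho=r\sigma$ and
$U'=rU_G'$ on $\R\setminus\{\pm2\}$.
\item[(ii)] There is a $\sC^3$ function $T$ on a neighborhood of $[-2,2]$, with $T'>0$, which carries
$\sigma$ to $\varrho$ and satisfies $U\circ T=U_G$.
\end{itemize}
\end{lemma}

Fix $\delta$ so small that $T$ is defined near $I$ and $r>0$ on $J$. Let $\nu$ be the law of
$\bx=(T^{-1}(\lambda_i))_{i\le N}$ under $\mu_V^J$. Set
\[
L(x,y)=\log T[x,y]\in\sC^2(I^2),\qquad K=\partial_xL\in\sC^1(I^2).
\]
Since $T$ carries $\sigma$ to $\varrho$, the identity $U\circ T=U_G$ says that
\[
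\tfrac12V(T(x))=\tfrac12G(x)+\int L(x,y)\sigma(y)\,\rd y+\text{const},\qquad x\in I .
\]
Substituting $\lambda_i=T(x_i)$ in \eqref{measure}, we find that $\nu$ is proportional to $e^F\mu_G^I$, where
\[
F(\bx)=\beta\sum_{i<j}L(x_i,x_j)+\sum_iL(x_i,x_i)-\beta N\sum_i\int L(x_i,y)\sigma(y)\,\rd y .
\]
The middle sum comes from the Jacobian. In terms of the signed measure $M=\sum_i\delta_{x_i}-N\sigma$,
\begin{equation}\label{gradF}
\partial_iF(\bx)=\beta\int K(x_i,y)\,M(\rd y)+(2-\beta)K(x_i,x_i).
\end{equation}
The measure $M$ has total mass $0$ and total variation $2N$. For $\bx\in I^N$ we measure its size by
\[
D(\bx)=\sup\Big\{\int f\,\rd M\;:\;f\in\sC^1(I),\ \|f'\|_\infty\le1\Big\}
=\int_I\big|M((-\infty,E])\big|\,\rd E .
\]
From these two expressions,
\begin{equation}\label{Dlip}
|D(\bx)-D(\by)|\le N\|\bx-\by\|_\infty,\qquad D\le N|I| .
\end{equation}
The proof of Theorem~\ref{thm:coupling} consists of three estimates, which are independent of one another.

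\begin{proposition}[Maximum principle]\label{prop:max}
There is a coupling of $\bx\sim\nu$ and $\by\sim\mu_G^I$ such that
\[
\E\|\bx-\by\|_\infty\le\frac2{\beta N}\,\E^\nu\|\nabla F\|_\infty,
\qquad\text{where }\ \|\nabla F\|_\infty=\max_i|\partial_iF(\bx)| .
\]
\end{proposition}

\begin{proposition}[Gaussian discrepancy]\label{prop:gauss}
We have $\E^{\mu_G^I}D\le C\log N$.
\end{proposition}

\begin{proposition}[Bound on the drift]\label{prop:drift}
For every $\e>0$ there is a constant $C_\e$ such that
\[
\E^\nu\|\nabla F\|_\infty\le\e\,\E^\nu D+C_\e .
\]
\end{proposition}

We deduce the main results from these in Section~\ref{sec:proof}. Proposition~\ref{prop:max} is proved in
Section~\ref{sec:max}, and the other two in Section~\ref{sec:loop}.

\section{Edge universality: proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
By \eqref{Dlip} and Propositions~\ref{prop:max} and \ref{prop:gauss},
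\[
\E^\nu D\le C\log N+\frac2\beta\,\E^\nu\|\nabla F\|_\infty .
\]
Insert this in Proposition~\ref{prop:drift} with $\e=\beta/4$. All terms are finite, so
$\E^\nu\|\nabla F\|_\infty\le C\log N$. Proposition~\ref{prop:max} now gives
$\E\|\bx-\by\|_\infty\le C\log N/N$. Set $\lambda_j=T(x_j)$ and use that $T$ is Lipschitz on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Here we use the normalization \eqref{match}. Apply Theorem~\ref{thm:coupling} to $V$ and $\widetilde V$
with the same interval $I$. Let $a_j=N^{2/3}j^{1/3}$, and let $g_j$ be the classical locations for $\sigma$.
Then $\gamma_j=T(g_j)$, $\widetilde\gamma_j=\widetilde T(g_j)$ and $0\le g_j+2\le C(j/N)^{2/3}$. For
$\by\sim\mu_G^I$ define
\[
\xi=\big(a_j(T(y_j)-T(g_j))\big)_{j\in\Lambda},\qquad
\widetilde\xi=\big(a_j(\widetilde T(y_j)-\widetilde T(g_j))\big)_{j\in\Lambda}.
\]
The function $O$ is bounded and Lipschitz, so Theorem~\ref{thm:coupling} and (F1) give
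\begin{equation}\label{toGauss}
\Big|\E^{\mu_V}O\big((a_j(\lambda_j-\gamma_j))_{j\in\Lambda}\big)-\E\,O(\xi)\Big|
\le Ca_k\frac{\log N}N=C\Big(\frac kN\Big)^{1/3}\log N .
\end{equation}
The same bound holds with tildes.

Letting $x\to-2^+$ in $\int_0^{T(x)}\varrho=\int_{-2}^x\sigma$ and using \eqref{match}, we get $T(-2)=0$ and
$T'(-2)=\pi^{-2/3}$. The same is true of $\widetilde T$. Hence
\begin{equation}\label{TT}
|T'(x)-\widetilde T'(x)|\le C|x+2|,\qquad |T(x)-\widetilde T(x)|\le C|x+2|^2,\qquad x\in I .
\end{equation}
Suppose that $\xi$ or $\widetilde\xi$ lies in the support of $O$. Since $T',\widetilde T'\ge c$, we then have
$|y_j-g_j|\le C/a_j\le C(j/N)^{2/3}$ for $j\in\Lambda$, and so
\[
|\xi_j-\widetilde\xi_j|=a_j\Big|\int_{g_j}^{y_j}(T'-\widetilde T')\Big|\le C(j/N)^{2/3}.
\]
Otherwise $O(\xi)=O(\widetilde\xi)=0$. In both cases $|O(\xi)-O(\widetilde\xi)|\le C(k/N)^{2/3}$. With
\eqref{toGauss}, this proves the theorem when each ensemble is centered at its own classical locations.
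Finally, \eqref{TT} gives $a_j|\gamma_j-\widetilde\gamma_j|\le Cj^{5/3}N^{-2/3}$, and \eqref{edge} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TW}]
By \cite[Theorem 1.1]{RRV}, the vector $(N^{2/3}(y_j+2))_{j\le m}$ has the stated limit under $\mu_G$. Now use
(F1), Theorem~\ref{thm:coupling} and $T(y)=\pi^{-2/3}(y+2)+O(|y+2|^2)$.
\end{proof}

\section{The maximum principle: proof of Proposition~\ref{prop:max}}\label{sec:max}

We first regularize the Hamiltonian, so that only diffusions with Lipschitz drift appear. This is also why no
restriction on $\beta$ is needed. Throughout this section $N$ is fixed.

Extend $F$ from $I^N$ to a compactly supported $\sC^2$ function on $\R^N$. Let $w_n(t)=-\log t$ for
$t\ge1/n$, and continue it by its tangent line, $w_n(t)=\log n+1-nt$, for $t<1/n$. Set $\theta=\beta N/2$ and
\[
\cH_n(\bx)=\sum_i\Big(\frac\theta2x_i^2+n\dist(x_i,I)^2\Big)+\beta\sum_{i<j}w_n(x_j-x_i),\qquad\bx\in\R^N .
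\]
Let $\mu_n$ and $\nu_n$ be the probability measures on $\R^N$ with densities proportional to $e^{-\cH_n}$ and
$e^{F-\cH_n}$. As $n\to\infty$, the integrable functions $e^{-\cH_n}$ decrease to the unnormalized density of
$\mu_G^I$. Hence $\mu_n\to\mu_G^I$ and $\nu_n\to\nu$ in total variation.

The key property of $\cH_n$ is that, for all $\bx,\by\in\R^N$,
\begin{equation}\label{maxprinciple}
x_i-y_i=\|\bx-\by\|_\infty\quad\Longrightarrow\quad
\partial_i\cH_n(\bx)-\partial_i\cH_n(\by)\ge\theta\,\|\bx-\by\|_\infty .
\end{equation}
Indeed, for such an index we have $x_i\ge y_i$ and $x_i-x_j\ge y_i-y_j$ for every $j$. By convexity,
$\partial_i\cH_n(\bx)-\theta x_i$ is a sum of nondecreasing functions of $x_i$ and of the differences
$x_i-x_j$.

Let $\mathbf B$ be a Brownian motion in $\R^N$. Consider
\[
\rd\bx=-\nabla(\cH_n-F)(\bx)\,\rd t+\sqrt2\,\rd\mathbf B,\qquad
\rd\by=-\nabla\cH_n(\by)\,\rd t+\sqrt2\,\rd\mathbf B,
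\]
with $\bx(0)\sim\nu_n$, $\by(0)\sim\mu_n$ and $\mathbf B$ independent. These Langevin equations have globally
Lipschitz drifts and start from their invariant laws. Thus $\bx(t)\sim\nu_n$ and $\by(t)\sim\mu_n$ for all $t$.

The difference $\bx-\by$ is of class $\sC^1$ in time, so $u(t)=\|\bx(t)-\by(t)\|_\infty$ is locally Lipschitz.
At a time $t>0$ where $u$ is differentiable, choose an index and a sign with $u=\pm(x_i-y_i)$. Then
$u'=\pm(x_i-y_i)'$, because $u\mp(x_i-y_i)$ has a minimum at that time. By \eqref{maxprinciple}, with $\bx$ and
$\by$ exchanged if the sign is negative,
\[
u'(t)\le-\theta u(t)+\|\nabla F(\bx(t))\|_\infty .
\]
Integrating and taking expectations, we obtain
\[
\E\,u(t)\le e^{-\theta t}\,\E\,u(0)+\theta^{-1}\,\E^{\nu_n}\|\nabla F\|_\infty .
\]
Since $\E\,u(0)<\infty$, we can choose $t=t_n$ so that the first term is at most $1/n$. The laws of the pairs
$(\bx(t_n),\by(t_n))$ are tight, and any limit point is a coupling of $\nu$ and $\mu_G^I$. It satisfies the
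required bound, because $\|\bx-\by\|_\infty$ is continuous and nonnegative and $\nabla F$ is bounded. \qed

\section{Two consequences of the loop equation}\label{sec:loop}

For a function $\psi$ and a probability measure $\tau$, put
\[
Q_\psi(\tau)=\int V'\psi\,\rd\tau-\iint\psi[x,y]\,\tau(\rd x)\tau(\rd y).
\]
Write $Q=Q_\psi(\varrho_N)$, and let $f_N$ be the symmetrized density of $\mu_V$ on $\R^N$. Expanding the identity
$\sum_i\int\partial_i\big(\psi(\lambda_i)\overline Qf_N\big)\rd\bla=0$ gives the loop equation
\begin{equation}\label{loop}
\frac{\beta N^2}2\,\E^{\mu_V}|Q|^2
=\E^{\mu_V}\Big[\Big(1-\frac\beta2\Big)\overline Q\sum_i\psi'(\lambda_i)
+\sum_i\psi(\lambda_i)\,\partial_i\overline Q\Big].
\end{equation}
We use it for compactly supported $\psi\in\sC^2$, and for $\psi(x)=(x-z)^{-1}$ when $V=G$. In both cases $Q$ is
bounded with bounded gradient, and there is no boundary term at infinity. Collisions give no boundary term either,
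since $|t|^\beta$ is locally absolutely continuous for $\beta>0$.

\subsection{The Gaussian ensemble: proof of Proposition~\ref{prop:gauss}}

Let $z=E+\ii\eta$ with $|E|\le2$ and $\eta>0$. Define
\[
s=s(z)=\int\frac{\varrho_N(\rd x)}{x-z},\qquad s_0=\int\frac{\sigma(x)\,\rd x}{x-z},\qquad R=z+2s_0 .
\]
Recall that $s_0^2+zs_0+1=0$ and $|s_0|\le1$. In particular $R^2=z^2-4$. Put $a=|s-s_0|$ and $d=|R|>0$. We first
show that
\begin{equation}\label{locallaw}
\E^{\mu_G}a^2\le\frac C{(N\eta)^2}.
\end{equation}

For $V=G$ and $\psi(x)=(x-z)^{-1}$ we have
\[
Q=s^2+zs+1=(s-s_0)(s-s_0+R),\qquad \partial_iQ=-\frac1N(2s+z)\psi(\lambda_i)^2 .
\]
Moreover $\psi'=-\psi^2$, $|\psi|\le1/\eta$ and $\sum_i|\psi(\lambda_i)|^2=N\im s/\eta$. Since $\im R=\eta+2\im s_0$,
we have $\im s\le a+d$. Also $|2s+z|\le2a+d$. Hence \eqref{loop} gives
\[
\E|Q|^2\le C\,\E\Big[|Q|\,\frac{a+d}{N\eta}+\frac{(a+d)^2}{(N\eta)^2}\Big],
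\qquad\text{and therefore}\qquad
\E|Q|^2\le C\,\frac{\E(a+d)^2}{(N\eta)^2}.
\]
For a lower bound on $|Q|$, note that $\re R^2\le0$, so $\im R\ge d/\sqrt2$. It follows that
$\im(s-s_0+R)\ge\eta+\im s_0\ge d/3$, and
\[
|s-s_0+R|\ge\max\{d/3,\,a-d\}\ge(a+d)/7 .
\]
Two increasing functions of $a$ have nonnegative covariance, so
\[
49\,\E|Q|^2\ge\E\big[a^2(a+d)^2\big]\ge\E a^2\;\E(a+d)^2 .
\]
This proves \eqref{locallaw}. By (F1), the same bound holds under $\mu_G^I$, which we use from now on.

For $x\ne E$ we have $\int_0^\infty\re(x-z)^{-1}\rd\eta=\frac\pi2\sgn(x-E)$. Thus, almost surely,
\[
\pi M((-\infty,E])=-N\int_0^\infty\re(s-s_0)(E+\ii\eta)\,\rd\eta .
\]
By \eqref{locallaw}, the range $N^{-2}\le\eta\le N$ contributes at most $C\log N$ in $L^1$. The range
$\eta>N$ contributes at most $C$, since $a\le C\eta^{-2}$ when all particles are in $I$. The range
$\eta<N^{-2}$ contributes
\[
\Big|\int\arctan\Big(\frac{N^{-2}}{x-E}\Big)M(\rd x)\Big|
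\le\int\Big(\frac1N+\frac\pi2\,\mathbf 1_{|x-E|\le1/N}\Big)|M|(\rd x)
\le C+C\im s(E+\ii/N),
\]
which has bounded expectation by \eqref{locallaw}. So $\E|M((-\infty,E])|\le C\log N$, uniformly for
$|E|\le2$. For $|E|>2$, the quantity $|M((-\infty,E])|$ counts the particles beyond $E$, so it is at most its
value at the nearer of the points $\pm2$. Integrating over $E\in I$ completes the proof. \qed

\subsection{The drift: proof of Proposition~\ref{prop:drift}}

Call a random variable $W=W_N$ {\it negligible} if for every $\e>0$ there is a constant $C_\e$ such that
$\E^\nu|W|\le\e\,\E^\nu D+C_\e$ for large $N$. Fixed linear combinations of negligible variables are negligible.
Also, $W$ is negligible if for every $\e>0$ we can bound $|W|$ by $\e D$ plus a negligible variable. By
\eqref{gradF}, it suffices to show that $\sup_{x\in I}|\int K(x,y)M(\rd y)|$ is negligible.

We use the following approximation twice. If $f\in\sC^1(I^2)$ and $\e>0$, there is a polynomial $P$ in two
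variables, independent of $N$, such that
\begin{equation}\label{approx}
\sup_{x\in I}\Big|\int\big(f(x,y)-P(x,T(y))\big)M(\rd y)\Big|\le\e D .
\end{equation}
Indeed, $\partial_yf(x,y)/T'(y)$ is a continuous function of $(x,T(y))\in I\times J$. By the Weierstrass
theorem we can choose $\partial_2P$, and hence $P$, so that $|\partial_y(f(x,y)-P(x,T(y)))|\le\e$ on $I^2$.

\medskip
\noindent{\bf Step 1: quadratic statistics.} We claim that $\frac1N\iint f\,\rd M\rd M$ is negligible for
every $f\in\sC^1(I^2)$.

Adding $\dist(x,J)^2$ to $V$ changes neither $\varrho$ nor $\mu_V^J$, and both (F1) and (F2) apply to the new
potential. The Wasserstein distance metrizes weak convergence on $I$. Therefore
$\P^\nu(D>\e N)\le2e^{-c_\e N^2}$, and
\[
\frac1N\,\E^\nu D^2\le\e\,\E^\nu D+N|I|^2\,\P^\nu(D>\e N)\le\e\,\E^\nu D+C_\e .
\]
So $D^2/N$ is negligible. The function $P(x,T(y))$ has a bounded mixed derivative, and $M$ has total variation
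$2N$. Hence \eqref{approx} gives
\[
\frac1N\Big|\iint f\,\rd M\rd M\Big|\le2\e D+C_\e\frac{D^2}N ,
\]
which proves the claim.

\medskip
\noindent{\bf Step 2: polynomial statistics.} We claim that $\int p\circ T\,\rd M$ is negligible for every real
polynomial $p$.

Let $q$ be a nonzero real polynomial, and choose a compactly supported $\psi\in\sC^2(\R)$ equal to $q/r$ on $J$.
Then $|\partial_iQ|\le C/N$, so \eqref{loop} gives $\E|NQ|^2\le C\,\E|NQ|+C$. Thus $\E|NQ|\le C$ under $\mu_V$, and by
(F1) also under $\mu_V^J$.

Next we expand $Q_\psi$ around $\varrho$. We have $Q_\psi(\varrho)=\int(V'-2H\varrho)\psi\varrho=2\int U'\psi\varrho=0$.
Since $N(\varrho_N-\varrho)$ is the image of $M$ under $T$, we get
\begin{equation}\label{expand}
\int p_q\circ T\,\rd M=NQ+\frac1N\iint\psi[T(x),T(y)]\,M(\rd x)M(\rd y),
\end{equation}
where
\[
p_q(x)=V'(x)\psi(x)-2\int\psi[x,y]\varrho(y)\,\rd y .
\]
The right side of \eqref{expand} is negligible, by Step 1 and the bound on $NQ$. By Lemma~\ref{lem:T}(i), we have
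almost everywhere on $J$
\[
p_q=2U'\psi+2H(\psi\varrho)=2U_G'\,q+2H(q\sigma).
\]
The last expression equals $xq(x)-2\int q[x,y]\sigma(y)\,\rd y$, which is a polynomial of degree exactly
$\deg q+1$. By continuity, $p_q$ equals this polynomial on all of $J$. Every polynomial is a linear combination of
such polynomials and a constant, and $M$ has total mass $0$. This proves the claim.

\medskip
\noindent{\bf Step 3: conclusion.} Apply \eqref{approx} to $f=K$, and let $n$ be the degree of $P$. Then
\[
\sup_{x\in I}\Big|\int K(x,y)M(\rd y)\Big|\le\e D+C_\e\sum_{l=1}^n\Big|\int T(y)^lM(\rd y)\Big| .
\]
The sum is negligible by Step 2. Since $\e$ is arbitrary, the left side is negligible. \qed

\appendix

\section{The transport map: proof of Lemma~\ref{lem:T}}\label{app}

{\it Proof of (i).} Let $\omega(y)=1/(\pi\sqrt{4-y^2})$ on $(-2,2)$ be the arcsine density. Let
$R(z)=\sqrt{z^2-4}$, with its cut on $[-2,2]$ and $R(z)\sim z$ at infinity. Then $H\omega(z)=1/R(z)$ off
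$[-2,2]$, and $H\omega=0$ on $(-2,2)$. Define
\[
r(x)=\int V'[x,y]\,\omega(y)\,\rd y .
\]
This function is of class $\sC^2$ because $V\in\sC^4$. For $V=G$ it equals $1$.

Differentiating $U=0$ gives $H\varrho=V'/2$ almost everywhere on $(-2,2)$. The Hilbert transform is
antisymmetric in the duality between $L^3$ and $L^{3/2}$, which contain $\varrho$ and $\omega$ respectively. Hence,
for $\im z>0$,
\[
\frac12\int\frac{V'(y)\omega(y)}{z-y}\,\rd y
=\int\varrho(t)\;{\rm p.v.}\!\int\frac{\omega(y)\,\rd y}{(z-y)(y-t)}\;\rd t
=\frac{H\varrho(z)}{R(z)} .
\]
The last step uses $\frac1{(z-y)(y-t)}=\frac1{z-t}\big(\frac1{z-y}+\frac1{y-t}\big)$. For $z=x+\ii\eta$ and
$\eta\to0^+$, dominated convergence now gives
\[
\frac{V'(x)}2-H\varrho(z)=\frac{R(z)}2\int\frac{V'(x)-V'(y)}{z-y}\,\omega(y)\,\rd y
\ \longrightarrow\ \frac12R(x+\ii0)\,r(x).
\]
For $|x|<2$, the imaginary part of this relation is $\varrho=r\sigma$. Regularity then implies $r>0$ on $[-2,2]$.
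For $|x|>2$, the relation reads $U'=\frac12Rr=rU_G'$. On $(-2,2)$ both $U'$ and $U_G'$ vanish.

\medskip
\noindent{\it Proof of (ii).} On an open interval around $[-2,2]$ where $r>0$, define the increasing function
\[
\Phi_r(x)=\int_{-2}^xr(t)\sqrt{|t^2-4|}\,\rd t .
\]
Let $\Phi_1$ be the same function with $r=1$. Both vanish at $-2$ and equal $2\pi$ at $2$. So
$T=\Phi_r^{-1}\circ\Phi_1$ is defined near $[-2,2]$ and fixes $\pm2$. By (i), $\Phi_r/2\pi$ is the distribution
function of $\varrho$ on $[-2,2]$, while $U=-\frac12\Phi_r$ to the left of this interval and
$U=\frac12\Phi_r-\pi$ to the right. The same holds for $\Phi_1$, $\sigma$ and $U_G$. Hence $T$ carries $\sigma$ to
$\varrho$, and $U\circ T=U_G$.

Away from $\pm2$, both $\Phi_r$ and $\Phi_1$ are $\sC^3$ with positive derivative, and so is $T$. Near an endpoint
$x_0=\pm2$, put
\[
h(t)=r(x_0+t)\sqrt{|2x_0+t|},\qquad b(t)=\int_0^1\sqrt v\,h(tv)\,\rd v,\qquad \phi_r(t)=t\,b(t)^{2/3}.
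\]
The functions $h$ and $b$ are positive and $\sC^2$ near $0$, and
\[
\Phi_r(x_0+t)-\Phi_r(x_0)=t|t|^{1/2}b(t)=\phi_r(t)\,|\phi_r(t)|^{1/2}.
\]
Differentiating gives $\phi_r'=\frac23hb^{-1/3}$ for $t\neq0$, and by continuity also at $0$. This derivative is
positive and $\sC^2$, so $\phi_r$ is a $\sC^3$ diffeomorphism near $0$. The same holds for $\phi_1$. Since
$T(x_0+t)=x_0+\phi_r^{-1}(\phi_1(t))$, the map $T$ is $\sC^3$ with $T'>0$ near $x_0$ as well. \qed

\begin{thebibliography}{99}\small

\bibitem{AH} A. Adhikari, J. Huang, Dyson Brownian motion for general $\beta$ and potential at the edge,
{\it Probab. Theory Related Fields} {\bf 178} (2020), 893--950.

\bibitem{AGZ} G. W. Anderson, A. Guionnet, O. Zeitouni, {\it An Introduction to Random Matrices},
Cambridge University Press, 2010.

\bibitem{BFG} F. Bekerman, A. Figalli, A. Guionnet, Transport maps for $\beta$-matrix models and universality,
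{\it Comm. Math. Phys.} {\bf 338} (2015), 589--619.

\bibitem{BAG} G. Ben Arous, A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative
entropy, {\it Probab. Theory Related Fields} {\bf 108} (1997), 517--542.

\bibitem{BG} G. Borot, A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime,
{\it Comm. Math. Phys.} {\bf 317} (2013), 447--483.

\bibitem{BEY} P. Bourgade, L. Erd\H os, H.-T. Yau, Edge universality of beta ensembles,
{\it Comm. Math. Phys.} {\bf 332} (2014), 261--353; arXiv:1306.5728.

\bibitem{BEYY} P. Bourgade, L. Erd\H os, H.-T. Yau, J. Yin, Fixed energy universality for generalized Wigner
matrices, {\it Comm. Pure Appl. Math.} {\bf 69} (2016), 1815--1881.

\bibitem{BH} P. Bourgade, J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles,
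{\it Comm. Math. Phys.} {\bf 390} (2022), 1017--1079.

\bibitem{DG} P. Deift, D. Gioev, Universality at the edge of the spectrum for unitary, orthogonal, and
symplectic ensembles of random matrices, {\it Comm. Pure Appl. Math.} {\bf 60} (2007), 867--910.

\bibitem{FS} T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface
model, {\it Comm. Math. Phys.} {\bf 185} (1997), 1--36.

\bibitem{HZ} J. Huang, L. Zhang, A convergence framework for Airy$_\beta$ line ensemble via pole evolution,
preprint, 2024.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices,
{\it Duke Math. J.} {\bf 91} (1998), 151--204.

\bibitem{KRV} M. Krishnapur, B. Rider, B. Vir\'ag, Universality of the stochastic Airy operator,
{\it Comm. Pure Appl. Math.} {\bf 69} (2016), 145--199.

\bibitem{KM} A. B. J. Kuijlaars, K. T.-R. McLaughlin, Generic behavior of the density of states in random matrix
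theory and equilibrium problems in the presence of real analytic external fields,
{\it Comm. Pure Appl. Math.} {\bf 53} (2000), 736--785.

\bibitem{LY} B. Landon, H.-T. Yau, Edge statistics of Dyson Brownian motion, arXiv:1712.03881.

\bibitem{RRV} J. Ram\'irez, B. Rider, B. Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion,
{\it J. Amer. Math. Soc.} {\bf 24} (2011), 919--944.

\bibitem{Shc} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality,
{\it J. Math. Phys.} {\bf 55} (2014), 043504.

\bibitem{TW} C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, {\it Comm. Math. Phys.}
{\bf 159} (1994), 151--174; On orthogonal and symplectic matrix ensembles, {\it ibid.} {\bf 177} (1996), 727--754.

\end{thebibliography}

\end{document}
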